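# Well-posedness of mKdV in $L^2$ by Liouville's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the real modified KdV equation, focusing or defocusing, is globally well-posed in $H^s$ for $0\le s<\frac12$, on both the line and the circle. Two limits of smooth solutions with the same initial datum are compared through the quotient of their transfer matrices. This quotient is a bounded entire function of the spectral parameter, so it is constant. This gives weak continuity of the flow (up to a translation on the circle), and time reversibility upgrades it to strong continuity.

## 1. Introduction

Let $X=\mathbb R$ or $X=\mathbb T=\mathbb R/\mathbb Z$, let $\mu=\pm1$, and consider real solutions of
$$q_t=-q'''+6\mu q^2q'. \tag{1}$$
Let $\mathcal S$ denote the real Schwartz functions on $\mathbb R$, or the real smooth functions on $\mathbb T$. It is classical that each $f\in\mathcal S$ is the initial value of a unique solution $q\in C^\infty(\mathbb R;\mathcal S)$; see [3, 9, 20]. We write $\Phi_tf=q(\cdot,t)$. Integration by parts gives $\|\Phi_tf\|_2=\|f\|_2$.

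**Theorem 1.** *Let $0\le s<\frac12$. For either choice of $X$ and $\mu$, the map $\Phi$ extends uniquely from $\mathbb R\times\mathcal S$ to a jointly continuous map $\mathbb R\times H^s(X)\to H^s(X)$.*

### Previous results

In this form the theorem is due to Forlano [5].

On the circle, Kappeler and Topalov [8] had proved the defocusing case, using the Miura map and their theory of KdV in $H^{-1}(\mathbb T)$. Kappeler and Molnar [7] had treated small focusing data using Birkhoff coordinates. Molinet [15] showed that the restriction $s\ge0$ is sharp.

On the line, Harrop-Griffiths, Killip and Vişan [6] proved well-posedness for all $s>-\frac12$. They combined local smoothing with the method of commuting flows of Killip and Vişan [10]. Recently Ouyang [16] proved uniqueness of defocusing "Green solutions" in $C_tL^2(\mathbb R)$, using local smoothing, Miura maps and a uniqueness theorem from [12]. That argument does not cover the circle or the focusing sign.

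The simplest previous proof of the whole of Theorem 1 known to me is Forlano's, which also uses commuting flows. It requires:

- trace-ideal expansions of a Green's function and of a perturbation determinant;
- a diffeomorphism property of the diagonal Green's function;
- Poisson commutativity and well-posedness of a family of approximating flows;
- equicontinuity in $L^2$;
- an eight-term error estimate for the difference flow.

### What is new

We give a different proof that needs none of these ingredients. It rests on three elementary lemmas about ordinary differential equations, and on the theorems of Montel, Phragmén–Lindelöf and Liouville. The only PDE result used is the existence and uniqueness of smooth solutions, which the statement of Theorem 1 presupposes. No dispersive estimates are used.

The proof also gives an additional conclusion. Put $\delta=0$ if $X=\mathbb R$ and $\delta=1$ if $X=\mathbb T$, and define
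$$S_tf=(\Phi_tf)(\cdot-ct),\qquad c=c(f)=6\delta\mu\|f\|_2^2. \tag{2}$$
Thus $S=\Phi$ on the line, and $S$ is Bourgain's renormalized flow [3] on the circle. In both cases $S_t$ preserves the $L^2$ norm and $S_{-t}S_t=\mathrm{id}$.

**Theorem 2.** *If $f_n\rightharpoonup f$ weakly in $L^2(X)$ and $t_n\to t$, then $S_{t_n}f_n\rightharpoonup S_tf$ weakly in $L^2(X)$.*

I have not seen Theorem 2 stated in this generality. Cui and Kenig [4] proved weak continuity in $H^{1/4}(\mathbb R)$. Molinet [15] showed that $\Phi$ itself is not weakly continuous on $L^2(\mathbb T)$.

### Sources of the ideas

The linear system in Section 3 is that of [1]. Applying Liouville's theorem to a quotient of fundamental matrices is the standard uniqueness argument for Riemann–Hilbert problems. Our use of Phragmén–Lindelöf follows Bennewitz's proof of the Borg–Marchenko theorem [2]. For the evolution of Weyl functions under integrable flows, see [14, 18, 19]. Identity (7) is the classical squared-eigenfunction equation, and its analogue for Green's functions appears in [5]. The passage from $s=0$ to $s>0$ uses the low-regularity conservation laws of [11, 13] in the manner of [5, 11]; we derive what we need.

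The main new observation is that the space-time transfer matrix obeys bounds that depend only on $\|f\|_2$ and are strong enough for the Liouville argument (Lemmas 4 and 5).

### Conventions

Functions on $\mathbb T$ are regarded as periodic functions on $\mathbb R$. Norms of such functions are taken over one period. We fix $R\ge1$ and consider data with $\|f\|_2\le R$. Implicit constants may depend on $R$, and on $L$ and $s$ where these occur. They never depend on the spectral parameter $\kappa$ or on higher norms of $f$.

## 2. A Riccati equation

For $K>3R$, let
$$\Omega=\{\kappa\in\mathbb C:\ |\kappa|\ge K,\ |\operatorname{Re}\kappa|\ge|\kappa|/3\}.$$
Note that $\Omega=-\Omega$.

**Lemma 3.** *If $K=K(R)$ is large enough, then for $\kappa\in\Omega$ and $\|f\|_2\le R$ the equation*
$$m'+2\kappa m=f(\mu-m^2) \tag{3}$$
*has a unique continuous solution $m=m_f(x;\kappa)$ on $X$ with $\|m\|_\infty\le\frac12$. It satisfies*
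$$\|m\|_\infty\lesssim|\kappa|^{-1/2},\qquad \|m\|_2\lesssim|\kappa|^{-1}. \tag{4}$$
*For fixed $\kappa\in\Omega$, a sequence with $\|f_n\|_2\le R$ converges weakly in $L^2$ if and only if $m_{f_n}(\cdot\,;\kappa)$ converges pointwise.*

*Proof.* The operator $(2\kappa+\partial)^{-1}$ is convolution over $\mathbb R$ with $\pm e^{-2\kappa x}\mathbf 1_{\{\pm x>0\}}$, where $\pm$ is the sign of $\operatorname{Re}\kappa$. Cauchy–Schwarz on unit intervals and Minkowski's inequality give
$$\|(2\kappa+\partial)^{-1}g\|_\infty\lesssim|\kappa|^{-1/2}\|g\|_2,\qquad \|(2\kappa+\partial)^{-1}g\|_2\lesssim|\kappa|^{-1}\|g\|_2.$$
For bounded $m$, equation (3) is equivalent to
$$m=(2\kappa+\partial)^{-1}\big[f(\mu-m^2)\big].$$
For large $K$, the right side is a contraction on the continuous functions with $\|m\|_\infty\le\frac12$. This gives existence, uniqueness and (4).

By (3) and (4), the sequence $m_{f_n}$ is bounded in $H^1$. Hence every subsequence has a further subsequence along which $f_n\rightharpoonup f$ weakly and $m_{f_n}\to m$ locally uniformly. Every such limit pair solves (3) with $|m|\le\frac12$. In such a pair, $f$ determines $m$ by uniqueness, and $m$ determines $f=(m'+2\kappa m)/(\mu-m^2)$. So one sequence has a unique limit point exactly when the other does. ∎

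We fix this $K$ from now on.

## 3. The transfer matrix

In this section $f\in\mathcal S$, $\|f\|_2\le R$, and $q(\cdot,t)=\Phi_tf$. Let
$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad J=\begin{pmatrix}0&1\\ \mu&0\end{pmatrix},$$
so that $\sigma^2=I$, $J^2=\mu I$ and $J\sigma=-\sigma J$. For $\kappa\in\mathbb C$, consider the system
$$\psi'=U\psi,\qquad \psi_t=V\psi, \tag{5}$$
where
$$U=\kappa\sigma+qJ,\qquad V=a\sigma+bJ-2\kappa q'\sigma J,$$
$$a=-4\kappa^3+2\mu\kappa q^2,\qquad b=-4\kappa^2q-q''+2\mu q^3.$$
The system is compatible, because
$$U_t-V'+[U,V]=(4\mu\kappa qq'-a')\sigma+(q_t-b'-4\kappa^2q')J+2(\kappa q''+\kappa b-qa)\sigma J=0.$$
Indeed, the first and third coefficients vanish identically, and the second vanishes by (1).

So (5) has a unique matrix solution $Y(x,t;\kappa)$ on $\mathbb R^2$ with $Y(0,0;\kappa)=I$. It is smooth in $(x,t)$ and entire in $\kappa$. The matrices $U$ and $V$ are traceless, and conjugating them by $J$ replaces $\kappa$ by $-\kappa$. Therefore
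$$\det Y=1,\qquad JY(x,t;\kappa)J^{-1}=Y(x,t;-\kappa). \tag{6}$$

For a vector solution $\psi$ of (5), put
$$N=\psi_1^2-\mu\psi_2^2,\qquad P=\psi_1^2+\mu\psi_2^2,\qquad G=2\psi_1\psi_2.$$
Then (5) gives
$$N'=2\kappa P,\qquad P'=2\kappa N+2qG,\qquad G'=2\mu qP,\qquad N_t=2aP-4\kappa q'G.$$
Hence $N'''=(4\kappa^2+4\mu q^2)N'+4\kappa q'G$, and so
$$N_t=-N'''+6\mu q^2N'. \tag{7}$$
Unlike $V$, equation (7) involves $q$ only through $q^2$. Both of the following lemmas rest on this fact.

**Lemma 4 (growth).** *For $|x|,|t|\le L$ and all $\kappa\in\mathbb C$,*
$$|Y(x,t;\kappa)|\le e^{C(1+|\kappa|^3)},\qquad C=C(R,L).$$

*Proof.* By the maximum principle we may assume $|\kappa|\ge1$. Let $\psi$ solve (5), and put $p(t)=|\psi(0,t)|^2$, using the Euclidean norm.

Let $\ell=\varepsilon/|\kappa|$ with $0<\varepsilon\le1$. Then $\int_0^\ell|U|\,dx\le\varepsilon+R\sqrt\varepsilon$. For small $\varepsilon=\varepsilon(R)$, Gronwall's inequality in $x$ gives
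$$|\psi(x,t)-\psi(0,t)|\le\tfrac15|\psi(0,t)|\qquad(0\le x\le\ell).$$
On this interval we therefore have $\sum_j|\psi_j(x,t)^2-\psi_j(0,t)^2|\le\frac15\cdot\frac{11}5\,p(t)\le\frac12p(t)$.

Rescale a fixed bump function to get $\chi\ge0$ in $C_c^\infty(0,\ell)$ with $\int\chi=1$. The averages $I_j(t)=\int\chi\psi_j^2\,dx$ then satisfy
$$\tfrac12p(t)\le|I_1(t)|+|I_2(t)|\le\tfrac32p(t).$$
Since $P=N'/(2\kappa)$, each $I_j$ is a fixed linear combination of the two integrals $\int\eta N\,dx$ with $\eta=\chi$ and $\eta=\chi'/\kappa$. For both choices, $\|\eta'''\|_1\lesssim|\kappa|^3$ and $\|\eta\|_\infty\lesssim|\kappa|$. By (7),
$$\Big|\frac d{dt}\int\eta N\,dx\Big|=\Big|\int\big(\eta'''N+12\mu\kappa\,\eta\,q^2P\big)\,dx\Big|\lesssim|\kappa|^3p(t).$$
Thus $p(t)\le3p(0)+C|\kappa|^3\big|\int_0^tp\big|$, and so $p(t)\le3e^{C|\kappa|^3|t|}p(0)$. Finally, Gronwall's inequality in $x$ gives $|\psi(x,t)|\le e^{|\kappa|L+R(L+1)}|\psi(0,t)|$. ∎

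For $\kappa\in\Omega$ we can be much more precise. Write $m(x,t)=m_{q(\cdot,t)}(x;\kappa)$ and
$$\rho=\frac{4\mu\kappa m^2}{1-\mu m^2}.$$
By (4),
$$\|\rho(\cdot,t)\|_\infty\lesssim1,\qquad \|\rho(\cdot,t)\|_1\lesssim|\kappa|^{-1}. \tag{8}$$

**Lemma 5 (asymptotics).** *Let $\kappa\in\Omega$. The integral $A_f(\kappa)=\int_X\rho\,dx$ does not depend on $t$. There is a nonvanishing scalar function $d(x,t;\kappa)$ such that*
$$Y(x,t;\kappa)\binom1{m(0,0)}=d(x,t;\kappa)\binom1{m(x,t)}. \tag{9}$$
*For $|x|,|t|\le L$ and $c$ as in (2),*
$$\log|d(x-ct,t;\kappa)|=\operatorname{Re}\big(\kappa x-4\kappa^3t-6\delta\kappa^2tA_f(\kappa)\big)+O(1). \tag{10}$$

*Proof.* Let $\psi$ be the left side of (9), and put $z=\psi_2-m\psi_1$. By (3) and (5),
$$z'=-(\kappa+qm)z.$$
Suppose $\operatorname{Re}\kappa>0$; otherwise replace $-\infty$ by $+\infty$ in this paragraph and the next. We have $|\operatorname{Re}\kappa|>R$, while $\int|qm|\le R/2$ on each unit interval. Hence $\exp\int_0^x(\kappa+qm)\to0$ as $x\to-\infty$. So for each $t$, either $z(\cdot,t)\equiv0$ or $z(\cdot,t)$ is unbounded near $-\infty$.

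Since $z(0,0)=0$, we have $z(\cdot,0)\equiv0$. Then $\psi_1'=(\kappa+qm)\psi_1$ at $t=0$, so $\psi(\cdot,0)$ is bounded near $-\infty$. For our smooth solution, $V$ is bounded in $x$, locally uniformly in $t$ (the size of this bound is irrelevant). By the equation $\psi_t=V\psi$, the function $\psi(\cdot,t)$ is bounded near $-\infty$ for every $t$. Hence $z\equiv0$.

This proves (9) with $d=\psi_1$. Since $Y$ is invertible, $d$ never vanishes. In particular, $m=\psi_2/\psi_1$ is smooth.

Now $N=d^2(1-\mu m^2)$ never vanishes, so it has a smooth logarithm on $\mathbb R^2$. Put $w=N'/N=2\kappa P/N=2\kappa+\rho$ and
$$h=\log N-2\kappa x+8\kappa^3t.$$
Then $h'=\rho$. Dividing (7) by $N$ and using $N'''/N=w''+3ww'+w^3$, we obtain
$$h_t=-\big(\rho'+6\kappa\rho+\tfrac32\rho^2\big)'+12\mu\kappa q^2-12\kappa^2\rho+\rho\,\big(6\mu q^2-6\kappa\rho-\rho^2\big). \tag{11}$$

*On the line*, $m(\cdot,t)\in H^1$ tends to zero at infinity, and by (3) so do $m'$ and $m''$. All three are bounded locally uniformly in $t$. By (11) and dominated convergence, $h(y,t)-h(y,0)\to0$ as $y\to\pm\infty$. Since $h'=\rho$, it follows that $\int\rho\,dx$ is conserved and that
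$$h(x,t)-h(0,0)=\int_{-\infty}^x\rho(y,t)\,dy-\int_{-\infty}^0\rho(y,0)\,dy=O(1).$$

*On the circle*, $h_t$ is periodic by (11), so $\frac d{dt}\int_0^1\rho\,dx=h_t(1,t)-h_t(0,t)=0$. By (8), the last term of (11) is $O(1)$ in $L^1$. Hence
$$\frac d{dt}\int_0^1h\,dx=2\kappa c-12\kappa^2A_f(\kappa)+O(1).$$
Since $|h'|\lesssim1$, on bounded sets $h$ differs from $\int_0^1h\,dx$ by $O(1)$.

In both cases, therefore,
$$h(x-ct,t)-h(0,0)=2\kappa ct-12\delta\kappa^2tA_f(\kappa)+O(1).$$
Take real parts and use $\log|N|=2\log|d|+O(1)$ and $d(0,0;\kappa)=1$. This gives (10). ∎

## 4. The Liouville argument

We use the Phragmén–Lindelöf theorem in the following form [17, Chapter 4]. Let $F$ be holomorphic near a closed sector of opening less than $\pi/3$, with $|F(\kappa)|\le e^{C(1+|\kappa|^3)}$. If $F$ is bounded on the boundary of the sector, then it is bounded in the sector.

**Proposition 6.** *If $f_n\in\mathcal S$ converges weakly in $L^2$ and $t_n\in\mathbb R$ converges, then $g_n=S_{t_n}f_n$ converges weakly in $L^2$.*

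*Proof.* Choose $R\ge1$ with $\|g_n\|_2=\|f_n\|_2\le R$, and fix $x\in\mathbb R$. By Lemma 3, it suffices to show that any two limit points $\alpha,\tilde\alpha$ of the bounded sequence $m_{g_n}(x;K)$ are equal.

Let $Y_n(\kappa)$ and $d_n(\kappa)$ be the functions $Y$ and $d$ for the datum $f_n$, evaluated at the point $(x-c(f_n)t_n,\,t_n)$. These points form a bounded set. For $\kappa\in\Omega$, put
$$M_f(x;\kappa)=\begin{pmatrix}1&\mu\,m_f(x;-\kappa)\\ m_f(x;\kappa)&1\end{pmatrix},\qquad D_n(\kappa)=\begin{pmatrix}d_n(\kappa)&0\\0&d_n(-\kappa)\end{pmatrix}.$$
By Lemma 3, $|\det M_f|\ge\frac34$, and both $M_f$ and $M_f^{-1}$ equal $I+O(|\kappa|^{-1/2})$. Equation (9) at $\kappa$ and $-\kappa$, together with (6), gives
$$Y_n(\kappa)=M_{g_n}(x;\kappa)\,D_n(\kappa)\,M_{f_n}(0;\kappa)^{-1}. \tag{12}$$

Take two subsequences along which $m_{g_n}(x;K)$ tends to $\alpha$ and $\tilde\alpha$, respectively. By Lemma 4 and Montel's theorem, we may assume that $Y_n$ converges along them, locally uniformly in $\kappa$, to entire matrices $Y_\infty$ and $\tilde Y_\infty$ of determinant one. Then
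$$E=Y_\infty\tilde Y_\infty^{-1}$$
is entire, and
$$|E(\kappa)|\le e^{C(1+|\kappa|^3)},\qquad JE(\kappa)J^{-1}=E(-\kappa). \tag{13}$$

Fix $\kappa\in\Omega$. By Lemma 3, the last factor in (12) converges along the *whole* sequence. So does the main term of (10) at $\pm\kappa$, because on the circle $A_{f_n}(\pm\kappa)$ converges by dominated convergence.

Refine the two subsequences, for this $\kappa$, so that the first two factors in (12) converge along them to $M,D$ and $\tilde M,\tilde D$, respectively. This does not change $E(\kappa)$. By (10), $D$ and $\tilde D$ are invertible and $D\tilde D^{-1}=O(1)$, since the main terms cancel. The last factor in (12) cancels too. Thus, with constants independent of $\kappa\in\Omega$,
$$E(\kappa)=M\,D\tilde D^{-1}\,\tilde M^{-1}=D\tilde D^{-1}+O(|\kappa|^{-1/2}). \tag{14}$$

In particular, $E$ is bounded on $\Omega$. Outside the disc $|\kappa|\le K$, the rest of the plane lies in two sectors of opening $2\arcsin\frac13<\frac\pi3$, and $E$ is bounded on their boundaries. By (13) and Phragmén–Lindelöf, $E$ is bounded on $\mathbb C$. By Liouville's theorem, $E$ is constant.

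Letting $\kappa\to+\infty$ in (14) shows that $E$ is diagonal. By (13) it commutes with $J$, so it is a scalar matrix. Now take $\kappa=K$ in the identity $E\tilde M=MD\tilde D^{-1}$ and compare first columns. We find that $\binom1{\tilde\alpha}$ and $\binom1\alpha$ are proportional. Hence $\alpha=\tilde\alpha$. ∎

## 5. Proofs of the theorems

### Proof of Theorem 1

Let $f_n\in\mathcal S$ converge to $f$ in $H^s$, and let $t_n\to t$. It suffices to prove that $\Phi_{t_n}f_n$ converges in $H^s$. Indeed, interlacing two such sequences shows that the limit depends only on $(t,f)$. A diagonal argument shows that the resulting extension is jointly continuous. It is unique because $\mathcal S$ is dense.

**Step 1: convergence in $L^2$.** By Proposition 6, $g_n=S_{t_n}f_n$ has a weak limit $g$. Choose $\tilde g_n\in\mathcal S$ with $\tilde g_n\to g$ strongly in $L^2$. Apply Proposition 6 to the weakly convergent sequence $g_1,\tilde g_1,g_2,\tilde g_2,\dots$ and the times $-t_1,-t_1,-t_2,-t_2,\dots$. Since $S_{-t_n}g_n=f_n\to f$, we conclude that $S_{-t_n}\tilde g_n\rightharpoonup f$. Therefore
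$$\|f\|_2\le\liminf\|S_{-t_n}\tilde g_n\|_2=\lim\|\tilde g_n\|_2=\|g\|_2.$$
As $\|g_n\|_2=\|f_n\|_2$, it follows that
$$\lim\|g_n-g\|_2^2=\|f\|_2^2-\|g\|_2^2\le0.$$
So $g_n\to g$ in $L^2$. The numbers $c(f_n)t_n$ converge, so $\Phi_{t_n}f_n=g_n(\cdot+c(f_n)t_n)$ also converges in $L^2$. This proves the theorem for $s=0$.

**Step 2: high frequencies, for $0<s<\frac12$.** We use the unitary Fourier transform. On the circle, $d\xi$ denotes counting measure on $2\pi\mathbb Z$.

Let $q=\Phi_\tau f_n$ for some $\tau\in\mathbb R$, and let $\kappa\ge K$ be real. Then $m=m_q$ is real, by uniqueness. By (3) and (4),
$$\|m-\mu(2\kappa+\partial)^{-1}q\|_2=\|(2\kappa+\partial)^{-1}(qm^2)\|_2\lesssim\kappa^{-2},\qquad \int m^4\,dx\lesssim\kappa^{-3}.$$
Consequently,
$$\|f_n\|_2^2-\mu\kappa A_{f_n}(\kappa)=\|q\|_2^2-4\kappa^2\|m\|_2^2+O(\kappa^{-1})=\int\frac{\xi^2|\hat q(\xi)|^2}{\xi^2+4\kappa^2}\,d\xi+O(\kappa^{-1}).$$
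The left side does not depend on $\tau$. Comparing with $\tau=0$, we get
$$\int\frac{\xi^2|\hat q|^2}{\xi^2+4\kappa^2}\,d\xi\le\int\frac{\xi^2|\hat f_n|^2}{\xi^2+4\kappa^2}\,d\xi+\frac C\kappa. \tag{15}$$

For $\Lambda\ge K$, put
$$W_\Lambda(\xi)=\int_\Lambda^\infty\frac{\xi^2}{\xi^2+4\kappa^2}\,\kappa^{2s-1}\,d\kappa.$$
By scaling, $W_\Lambda(\xi)\lesssim|\xi|^{2s}$ for all $\xi$, and $W_\Lambda(\xi)\gtrsim|\xi|^{2s}$ for $|\xi|\ge\Lambda$. Also $W_\Lambda\to0$ pointwise as $\Lambda\to\infty$.

Multiply (15) by $\kappa^{2s-1}$ and integrate over $\kappa\ge\Lambda$. Since $s<\frac12$, this gives
$$\sup_{\tau\in\mathbb R}\int_{|\xi|\ge\Lambda}|\xi|^{2s}\big|\widehat{\Phi_\tau f_n}\big|^2\,d\xi\lesssim\int W_\Lambda|\hat f|^2\,d\xi+\|f_n-f\|_{H^s}^2+\Lambda^{2s-1}.$$
By dominated convergence, the right side tends to zero as $n,\Lambda\to\infty$. For each fixed $\Lambda$, the part of $\Phi_{t_n}f_n$ with frequencies $|\xi|<\Lambda$ converges in $H^s$ by Step 1. Hence $\Phi_{t_n}f_n$ is Cauchy in $H^s$. ∎

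### Proof of Theorem 2

By Theorem 1, formula (2) defines a continuous map $S:\mathbb R\times L^2\to L^2$. Choose $u_n\in\mathcal S$ with
$$\|u_n-f_n\|_2+\|S_{t_n}u_n-S_{t_n}f_n\|_2\le1/n,$$
and choose $v_n\in\mathcal S$ with $v_n\to f$ in $L^2$. Apply Proposition 6 to $u_1,v_1,u_2,v_2,\dots$ and the times $t_1,t_1,t_2,t_2,\dots$. Since $S_{t_n}v_n\to S_tf$, we obtain $S_{t_n}u_n\rightharpoonup S_tf$. Hence $S_{t_n}f_n\rightharpoonup S_tf$. ∎
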